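\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}

\title{An elementary proof of Karpenko's hyperbolicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenko proved, using Chow motives and Steenrod operations, that a
non-hyperbolic orthogonal involution in characteristic $\ne2$ remains
non-hyperbolic over the function field of the Severi--Brauer variety of its
algebra. We give a short elementary proof. It uses the eigenprojections of a
generic symmetric element and a parity count in a function field of one
variable. It also proves Karpenko's stronger isotropy theorem.
\end{abstract}

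\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $\ne2$, let $A$ be a central simple
$F$-algebra of degree $n$, and let $\sigma$ be an orthogonal involution on $A$.
For a field extension $L/F$ we put $A_L=A\otimes_FL$, and we keep the letter
$\sigma$ for the extended involution. The involution is \emph{isotropic} if
$\sigma(x)x=0$ for some $x\ne0$. It is \emph{hyperbolic} if $\sigma(I)I=0$ for
some right ideal $I$ with $\dim I=\frac12\dim A$. We prove the following
theorem.

\begin{thm}[Karpenko \cite{K10}]\label{hyp}
Let $X$ be the Severi--Brauer variety of $A$. If $\sigma$ becomes hyperbolic
over $F(X)$, then $\sigma$ is hyperbolic.
\end{thm}

We deduce it from a later, stronger result, which we also prove in full.

\begin{thm}[Karpenko \cite{K13}]\label{iso}
If $\sigma$ becomes isotropic over every field extension of $F$ that splits
$A$, then $\sigma$ becomes isotropic over a finite extension of $F$ of odd
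degree.
\end{thm}

\subsection*{Previous work}
Early cases of Theorem~\ref{hyp} include division algebras
(Karpenko~\cite{K00}), algebras of index~$2$ (Dejaiffe~\cite{D};
Parimala, Sridharan and Suresh~\cite{PSS}), and algebras of degree~$8$ and
index~$4$ (Sivatski~\cite{Si}). See \cite{K10} and the survey \cite{BQ} for
the other cases.

The general proof in \cite{K10} uses the Krull--Schmidt principle for Chow
motives, the structure of the upper motives of generalized Severi--Brauer
varieties, index reduction formulas, Rost correspondences and Steenrod
operations. Theorem~\ref{hyp} also follows from Karpenko's unitary
hyperbolicity theorem \cite{K12}, from \cite{K13}, and from the unitary
isotropy theorem of Karpenko and Zhykhovich~\cite{KZ}. The proofs of these
results are motivic as well. For index~$2$ there is a recent direct proof by
Qu\'eguiner-Mathieu and Tignol~\cite{QT}. To my knowledge, no proof without
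motives was known for arbitrary index.

\subsection*{What is new}
The two theorems are known, and the contribution of this paper is their proof.
The equation $\sigma(x)x=0$ is a system of quadratic equations over $F$. The
generic linear combination of these equations is the quadratic form
$\Trd(a\,\sigma(x)x)$, where $a$ is the generic symmetric element. The new
observation is Lemma~\ref{trace}: an eigenvalue of $a$ generates a splitting
field of $A$, and an isotropic element over that field yields an explicit zero
of this quadratic form.

A zero of the generic combination in turn gives a zero of the whole system
over an extension of odd degree. This general fact is due to
Colliot-Th\'el\`ene and Levine \cite[Th\'eor\`eme~3]{CTL}, who proved it with
Chow groups, for forms of any degree, as a version of the Amer--Brumer theorem
for zero-cycles. In Lemma~\ref{system} we prove the case we need directly,
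using valuations. The last step, descent of hyperbolicity in odd degree, is
the transfer argument of Bayer-Fluckiger and Lenstra
\cite[Proposition~1.2]{BL}, which we include.

The proof thus uses no motives, Chow groups, $K$-theory or cohomological
operations, and no induction on the index. We assume only textbook facts on
involutions and hermitian forms \cite{KMRT,Sch} and the degree formula
\eqref{degree} below.

\section{The generic trace form}

Let $s_1,\dots,s_r$ be an $F$-basis of
$\Sym(A)=\{s\in A:\sigma(s)=s\}$. Define quadratic forms on the $F$-vector
space $A$ by
\[
q_i(x)=\Trd\bigl(s_i\,\sigma(x)x\bigr),\qquad i=1,\dots,r,
\]
where $\Trd$ is the reduced trace. The bilinear form $\Trd(uv)$ is
nondegenerate on $A$. Since $\Trd\circ\,\sigma=\Trd$, the space $A$ is the
orthogonal sum of its symmetric and skew-symmetric parts, so this bilinear
form is nondegenerate on $\Sym(A)$ too. As $\sigma(x)x$ is symmetric, we get,
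for every field extension $E/F$ and every $x\in A_E$,
\begin{equation}\label{equations}
\sigma(x)x=0\iff q_1(x)=\dots=q_r(x)=0 .
\end{equation}

Let $K=F(t_1,\dots,t_r)$ be the rational function field in $r$ variables. Put
$a=t_1s_1+\dots+t_rs_r\in A_K$, and consider the quadratic form
\[
Q(x)=t_1q_1(x)+\dots+t_rq_r(x)=\Trd\bigl(a\,\sigma(x)x\bigr),
\qquad x\in A_K .
\]

\begin{lemma}\label{trace}
If $\sigma$ becomes isotropic over every splitting field of $A$, then $Q$ has
a nontrivial zero over $K$.
\end{lemma}

\begin{proof}
Over an algebraic closure of $F$, the pair $(A,\sigma)$ is the algebra of
$n\times n$ matrices with the transpose involution, so $a$ can be specialized
to a diagonal matrix with distinct diagonal entries. The discriminant of the
reduced characteristic polynomial of $a$ is therefore a nonzero element of
$F[t_1,\dots,t_r]$. Thus, if $K_s$ is a separable closure of $K$, the element
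$a\in A_{K_s}\simeq M_n(K_s)$ has $n$ distinct eigenvalues in $K_s$. For each
eigenvalue $\lambda$, let
\[
e_\lambda=\prod_{\mu\ne\lambda}\frac{a-\mu}{\lambda-\mu},
\]
where $\mu$ runs over the other eigenvalues. This is the projection onto the
$\lambda$-eigenline. It is an idempotent of rank one, and
\begin{equation}\label{idem}
\sigma(e_\lambda)=e_\lambda,\qquad
e_\mu e_\lambda=e_\mu a\,e_\lambda=0\quad\text{for }\mu\ne\lambda .
\end{equation}
The defining formula also shows that
$\gamma(e_\lambda)=e_{\gamma(\lambda)}$ for $\gamma\in\Gal(K_s/K)$.

Fix an eigenvalue $\lambda$ and put $L=K(\lambda)$. Then $e=e_\lambda$ lies in
$A_L$. The left $A_L$-module $A_Le$ has dimension $n$ over $L$, so
$A_L\simeq\End_L(A_Le)$ is split. By hypothesis, there is a nonzero
$z\in A_L$ with $\sigma(z)z=0$. Since $A_LeA_L=A_L$, there is $c\in A_L$ such
that $y=zce$ is nonzero. Then
\[
ye=y,\qquad \sigma(y)y=0 .
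\]

Let $\gamma_1,\dots,\gamma_d$ be the $K$-embeddings of $L$ in $K_s$, with
$\gamma_1$ the inclusion. Put $y_i=\gamma_i(y)$ and $e_i=\gamma_i(e)$, so that
$y_ie_i=y_i$ and $\sigma(y_i)y_i=0$. The idempotents $e_i$ belong to the
pairwise distinct eigenvalues $\gamma_i(\lambda)$. The sum
\[
x=y_1+\dots+y_d
\]
is Galois invariant, so it lies in $A_K$. It is nonzero because $xe_1=y$.
Finally,
\[
Q(x)=\sum_{i,j}\Trd\bigl(a\,e_i\,\sigma(y_i)\,y_j\,e_j\bigr)
    =\sum_{i,j}\Trd\bigl(e_j\,a\,e_i\cdot\sigma(y_i)y_j\bigr).
\]
The terms with $i\ne j$ vanish by \eqref{idem}. The terms with $i=j$ vanish
because $\sigma(y_i)y_i=0$. Hence $Q(x)=0$.
\end{proof}

\section{From the generic combination to a common zero}

Let $k$ be any field, and let $E$ be a finite extension of the rational
function field $k(t)$. For a place $P$ of $E/k$, write $v_P$ for its
normalized valuation, $k(P)$ for its residue field, and $\deg P=[k(P):k]$.
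We use the degree formula for principal divisors:
\begin{equation}\label{degree}
\begin{aligned}
\sum_P v_P(u)\deg P&=0\qquad\text{for all }u\in E^\times,\\
\sum_P\min\{v_P(t),0\}\deg P&=-[E:k(t)] .
\end{aligned}
\end{equation}
See \cite[Theorem~1.4.11]{St}. No separability is needed. (In that reference
$k$ is the full field of constants $k'$ of $E$. The general case follows on
multiplying by $[k':k]$.)

\begin{lemma}[cf.\ {\cite[Th\'eor\`eme~3]{CTL}}]\label{system}
Let $q_1,\dots,q_r$ be any quadratic forms in $N$ variables over $F$, possibly
degenerate. Suppose that $t_1q_1+\dots+t_rq_r$ has a nontrivial zero over
$F(t_1,\dots,t_r)$. Then $q_1,\dots,q_r$ have a common nontrivial zero over a
finite extension of $F$ of odd degree.
\end{lemma}

\begin{proof}
We show by descending induction on $j$ that the system
\begin{equation}\tag{$S_j$}
t_1q_1+\dots+t_jq_j=0,\qquad q_{j+1}=\dots=q_r=0
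\end{equation}
has a nontrivial solution over an extension of $F(t_1,\dots,t_j)$ of odd
degree. The case $j=r$ holds by hypothesis, and the case $j=0$ is the
conclusion.

Let $j\ge1$, and put
\[
k=F(t_1,\dots,t_{j-1}),\quad t=t_j,\quad
f=t_1q_1+\dots+t_{j-1}q_{j-1},\quad g=q_j .
\]
Let $x=(x_1,\dots,x_N)\in E^N$ be a nontrivial solution of $(S_j)$, where
$[E:k(t)]$ is odd. In particular, $f(x)=-t\,g(x)$.

For each place $P$ of $E/k$, put $m_P=\min_i v_P(x_i)$. This is $0$ for almost
all $P$. Divide $x$ by a coordinate of valuation $m_P$ and reduce modulo $P$.
This gives a nonzero vector $x_P\in k(P)^N$. For every quadratic form $q$ in
$N$ variables over $k$ we have, with the convention $v_P(0)=\infty$,
\begin{equation}\label{reduce}
v_P(q(x))\ge2m_P,\qquad\text{and}\qquad
q(x_P)=0\iff v_P(q(x))>2m_P .
\end{equation}
In particular, $q_{j+1},\dots,q_r$ vanish at every $x_P$. To solve $(S_{j-1})$
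it therefore suffices to find a place $P$ of odd degree with
$f(x_P)=g(x_P)=0$.

If $g(x)=0$, then $f(x)=0$, and any place of odd degree will do. Such a place
exists by the second formula in \eqref{degree}.

If $g(x)\ne0$, consider the integers
\begin{align*}
c_P&=\min\{v_P(f(x)),\,v_P(g(x))\}-2m_P\\
   &=v_P(g(x))+\min\{v_P(t),0\}-2m_P .
\end{align*}
They are nonnegative by \eqref{reduce}, and almost all of them are zero. By
\eqref{degree},
\[
\sum_P c_P\deg P=-[E:k(t)]-2\sum_P m_P\deg P,
\]
which is odd. So there is a place $P$ for which both $\deg P$ and $c_P$ are
odd. Then $c_P>0$, and \eqref{reduce} gives $f(x_P)=g(x_P)=0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{iso}]
By Lemmas~\ref{trace} and~\ref{system}, the forms
$q_i(x)=\Trd(s_i\,\sigma(x)x)$ have a common zero $x\ne0$ in $A_E$, for some
extension $E/F$ of odd degree. By \eqref{equations}, $\sigma(x)x=0$.
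\end{proof}

What remains is standard. We can write $A=\End_D(V)$, where $D$ is a central
division algebra with an orthogonal involution, and $\sigma$ is adjoint to a
nondegenerate hermitian form $h$ on $V$. Over any extension of $F$, the
involution $\sigma$ is isotropic, respectively hyperbolic, exactly when $h$ is
\cite[\S\S4 and~6]{KMRT}. The degree of $D$ is a power of $2$, so $D$ remains
a division algebra over extensions of odd degree.

\begin{proof}[Proof of Theorem~\ref{hyp}]
Assume that $\sigma$ is hyperbolic over $F(X)$.

\smallskip
\emph{Step 1: $h$ is hyperbolic over every splitting field $L$ of $A$.}
Over $L$, the involution $\sigma$ is adjoint to a quadratic form, and $X$ is a
projective space. The quadratic form becomes hyperbolic over $L(X)$, because
this field contains $F(X)$. Since $L(X)/L$ is purely transcendental, the form
is already hyperbolic over $L$.

\smallskip
\emph{Step 2: $h$ is hyperbolic over an extension of odd degree.}
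Among the extensions $E/F$ of odd degree, choose one for which the Witt index
of $h_E$ is maximal. Write $h_E=h_0\perp h_1$, with $h_0$ anisotropic and
$h_1$ hyperbolic. By Step~1 and Witt cancellation, $h_0$ is hyperbolic over
every extension of $E$ that splits $D_E$. Suppose that $h_0$ has positive
dimension. Then Theorem~\ref{iso}, over the base field $E$, applies to the
orthogonal involution adjoint to $h_0$. So $h_0$ becomes isotropic over an
extension of $E$ of odd degree, contrary to the choice of $E$. Hence $h_E=h_1$
is hyperbolic.

\smallskip
\emph{Step 3 \textup{(Bayer-Fluckiger and Lenstra \cite{BL})}: $h$ is
hyperbolic.}
By descending a tower of simple extensions, we may assume that $E=F(\theta)$,
of degree $2m+1$. Define an $F$-linear map $\ell\colon E\to F$ by
$\ell(\theta^i)=0$ for $0\le i<2m$ and $\ell(\theta^{2m})=1$. The bilinear
form $b(u,v)=\ell(uv)$ on $E$ is nondegenerate. The span of the $\theta^i$
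with $0\le i<m$ is totally isotropic and orthogonal to $\theta^m$, and
$b(\theta^m,\theta^m)=1$. So $b$ is the orthogonal sum of $\langle1\rangle$
and $m$ hyperbolic planes.

The hermitian form $(\mathrm{id}_D\otimes\ell)\circ h_E=h\otimes b$ on the
$D$-space $V\otimes_FE$ is therefore the orthogonal sum of $h$ and a
hyperbolic form. It is also hyperbolic, because a totally isotropic subspace
of half dimension for $h_E$ is one for $(\mathrm{id}_D\otimes\ell)\circ h_E$.
By Witt cancellation, $h$ is hyperbolic, and hence so is $\sigma$.
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorems~\ref{hyp} and~\ref{iso}.

\subsection*{The other two types}
In the proof of Theorem~\ref{iso}, orthogonality was used only to find the
idempotents $e_\lambda$ and their rank. The same proof therefore gives the
known symplectic and unitary analogues (see Tignol's appendix to \cite{K13},
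and \cite{KZ}), with the following changes.

Let $\sigma$ be symplectic. Then $a$ is annihilated by its Pfaffian
characteristic polynomial, whose square is its reduced characteristic
polynomial \cite[(2.9)]{KMRT}. The Pfaffian polynomial is separable, since $a$
can be specialized to a diagonal matrix with $n/2$ distinct diagonal entries.
So the $e_\lambda$ have rank two, and $\ind A_L\le2$. Thus \emph{if $\sigma$
is isotropic over every $L/F$ with $\ind A_L\le2$, then it is isotropic over
an extension of odd degree.}

Let $\sigma$ be unitary, so that $A$ now has center $Z$, a quadratic extension
of $F=Z^\sigma$. Replace $\Trd$ by $\operatorname{Tr}_{Z/F}\circ\Trd$. Over a
separably closed extension of $F$, the algebra becomes $M_n\times M_n$, with
$\sigma(u,v)=(v^{\mathsf T},u^{\mathsf T})$, and the symmetric elements are
the pairs $(u,u^{\mathsf T})$. The reduced characteristic polynomial of $a$
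lies in $K[T]$ and is again separable. Each $e_\lambda$ has rank one in both
factors, so $A_L\simeq M_n(Z\otimes_FL)$ and $A_LeA_L=A_L$. Thus \emph{if
$\sigma$ is isotropic over every $L/F$ with $A_L\simeq M_n(Z\otimes_FL)$, then
it is isotropic over an extension of odd degree.}

\subsection*{The anisotropy conjecture}
By \eqref{equations}, Lemma~\ref{system} and Springer's odd degree theorem,
$\sigma$ becomes isotropic over an extension of odd degree if and only if the
single quadratic form $Q$ is isotropic over $K$. We do not prove the
conjecture \cite[Conjecture~5.2]{K00} that an anisotropic orthogonal
involution stays anisotropic over $F(X)$. For general systems of three or more
quadratic forms, the extension in Lemma~\ref{system} cannot be avoided; see
the final remark of \cite{CTL}.

\end{document}
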